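\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ham}{\mathsf{ham}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\Count}{\mathsf{Count}}
\newcommand{\Prefix}{\mathsf{Prefix}}
\newcommand{\Search}{\mathsf{Search}}

\title{Simple entropy-bounded dictionary look-up with mismatches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dictionary look-up with $k$ mismatches, we store $d$ strings of length $m$ so that those within Hamming distance $k$ of a query string can be listed quickly. For constant-size alphabets, Gawrychowski, Landau, and Starikovskaya (MFCS 2018) achieved query time $\Oh(m/w+\log^k d+occ)$ in $2mdH_q+o(md)+\Oh(wd\log^k d)$ bits, where $w$ is the word size, $occ$ is the number of answers, and $H_q$ is the $q$-th empirical entropy of the dictionary. We give a short proof of their theorem. It is deterministic, holds for every $k\ge1$, and lowers the term $2mdH_q$ to $mdH_q$. The data structure consists of one recursively defined tree and a collection of sorted arrays, and needs no tries, heavy paths, or hashing.
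\end{abstract}

\section{Introduction}

Searching a fixed collection of strings for near-copies of a query is a classical task that goes back to Minsky and Papert~\cite{MP}. We study its exact version for the Hamming distance.

\medskip\noindent
\textbf{Dictionary look-up with $k$ mismatches.} The input to the preprocessing is a set $\D$ of $d$ strings of length $m$, called the dictionary, and an integer $k\ge1$. A query is a string $P$ of length $m$. The answer is the list of ids of the $occ$ strings of $\D$ that differ from $P$ in at most $k$ positions.
\medskip

The standard solution for general $k$ is the $k$-errata tree of Cole, Gottlieb, and Lewenstein~\cite{CGL}. For $k=1$, Belazzougui and Venturini~\cite{BV} obtained query time $\Oh(m+occ)$ in space bounded in terms of $H_q$, the $q$-th empirical entropy of the concatenated dictionary. Chan and Lewenstein~\cite{CL} reached time $\Oh(m/w+occ)$ when the alphabet has constant size and $P$ is packed into words of $w$ bits.

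In the same model, Gawrychowski, Landau, and Starikovskaya~\cite{GLS} obtained query time $\Oh(m/w+\log^k d+occ)$ with $2mdH_q+o(md)+\Oh(wd\log^k d)$ bits for all $k$. To our knowledge, theirs is the only earlier proof of these bounds. It builds a modified $k$-errata tree out of heavy paths and two families of weight-balanced trees. It then implements two kinds of prefix search by means of micro-trees and weighted ancestor queries. Finally, it saves a factor of $\log d$ with Karp--Rabin fingerprints, whose matches are verified using a second, reversed copy of the dictionary.

\subsection{Our contribution and techniques}

We prove the theorem of~\cite{GLS} without this machinery, and with one copy of the dictionary instead of two (Theorem~\ref{th:main}). The only results we import are a compressed string representation, range minimum queries, and finding the most significant bit of a word. The proof rests on three observations.

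First, it suffices to split a set of strings at the longest suffix shared by a majority of them. This gives a single recursion in which a query makes $\Oh(\log^k d)$ calls (Section~\ref{sec:tree}).

Second, this recursion removes \emph{suffixes}, so a call that has no mismatches left looks for a \emph{prefix} of $P$ in a subset of $\D$. All such calls need the position of the same string $P$ in the same lexicographic order. We find this position once and pass it from parent to child in constant time. The extra factor of $\log d$ therefore never appears.

Third, we need not compare $P$ with a dictionary string in constant time. We index the dictionary at about as many positions as there are calls, and let each call scan the gaps between these positions (Section~\ref{sec:count}). With the right spacing, the scans add $\Oh(m/w)$ to the query time, and the index fits in the space allowed for the tree (Section~\ref{sec:entropy}).

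\subsection{Related work}

Several ingredients are borrowed. Copying strings into structures that allow fewer mismatches, and the resulting binomial bounds, are due to~\cite{CGL}. From~\cite{GLS} we take the truncation of strings in exchange for mismatch credits, the sampling of suffixes at common positions, and the idea that the last exact match can be tested from the opposite end of the string. For one error, the interplay of prefix and suffix orders appears already in Amir et al.~\cite{Amir}. Passing a rank to a sublist is the simplest case of fractional cascading~\cite{CG}. Section~\ref{sec:count} combines the binary search of Manber and Myers~\cite{MM}, a greedy factorisation in the style of Chang and Lawler~\cite{ChL}, and jumps from mismatch to mismatch as in~\cite{LV,GG}.

The closest relative of our tree is due to Bibbens, Borevitz, and McCauley~\cite{BBM}, who recently recast the $k$-errata tree as one halving recursion around pivot strings. Their version handles arbitrary alphabets. It alters letters of the stored strings and of the query, and needs a separate predecessor-based structure to remove the last logarithmic factor. Its query time is $\tilde{\Oh}(m+3^k\binom{\log n}{k}+occ)$ for a text of length $n$. Kociumaka and Radoszewski~\cite{KR} reduced the space of $k$-mismatch text indexes with query time $\Oh(m+\log^k n\log\log n+occ)$. Neither time bound implies the one considered here.

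\section{Preliminaries}

We use a word RAM with word size $w=\Theta(\log md)$. The alphabet is $\{1,\dots,\sigma\}$ for a constant $\sigma\ge2$, and $P$ is packed, with $\Theta(w)$ letters per word. Logarithms are binary. Hidden constants may depend on $\sigma$, but not on $k$. We may assume $k\le m$, since larger values give the same answers. Dictionary strings are always referred to by their ids.

We write $S[i,j]$ for the letters of $S$ at positions $i,\dots,j$; this string is empty if $j<i$. The Hamming distance is denoted by $\Ham$. The length of the longest common prefix of $S[i,m]$ and $S'[i,m]$ is denoted by $\lcp_i(S,S')$. The \emph{rank} of $P$ in a set of strings is the number of its members that are lexicographically smaller than $P$.

\begin{lemma}[Ferragina and Venturini~\cite{FV}]\label{lm:fv}
Let $T$ be a string of length $n$ over a constant-size alphabet, and let $q=o(\log n)$. Then $T$ can be stored in $nH_q(T)+o(n)$ bits so that any substring of length $\Oh(\log n)$ can be retrieved, in packed form, in $\Oh(1)$ time.
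\end{lemma}

We store the concatenation of the dictionary strings in this way. The first difference between two packed words can be found in constant time from the most significant bit of their XOR~\cite{FW}. This gives the following operation, which we call a \emph{scan}.

\begin{fact}\label{fct:scan}
Given $S\in\D$ and an interval of positions, we can find the first mismatch between $P$ and $S$ in the interval, or learn that there is none, in $\Oh(1+x/w)$ time, where $x$ is the number of matching positions passed over.
\end{fact}

\begin{lemma}[\cite{BF}]\label{lm:rmq}
An array of $n$ word-size integers can be stored in $\Oh(n)$ words so that the minimum of any subarray can be found in $\Oh(1)$ time.
\end{lemma}

Throughout the paper, we set
\[
h=\lfloor\log d\rfloor+1
\qquad\text{and}\qquad
N=(\sigma+1)^k\binom{h+k}{k}.
\]

\section{The majority tree}\label{sec:tree}

In this section we reduce a look-up to two operations on the query $P$ and a string $S\in\D$:
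\[
\Count(S,i,j)=\min\bigl\{k+1,\ \Ham(P[i,j],S[i,j])\bigr\},
\qquad
\Prefix(S)=\lcp_1(P,S).
\]

\begin{lemma}\label{lm:tree}
There is a data structure of $\Oh(kNd)$ words that, given the rank of $P$ in $\D$, answers a look-up using at most $N$ operations $\Count$, $\Oh(N+occ)$ operations $\Prefix$, and $\Oh(kN+occ)$ further time.
\end{lemma}

\paragraph{Intuition.}
Suppose that most strings of a set end with $U$. If $P$ does not end with $U$, it spends a mismatch on every string of the majority. If it does, it spends a mismatch on every string of the minority, and we can work out in advance how many. When $U$ is as long as possible, the preceding letter splits the majority into parts of at most half the original size. So every subproblem is at most half as large, and all but one allow fewer mismatches.

\paragraph{Data structure.}
A node is a triple $(X,\ell,c)$, where $X\subseteq\D$ is nonempty, $\ell$ is a prefix length, and $c$ is a \emph{credit}. The root is $(\D,m,k)$. A node is a leaf if $\ell=0$ or $c=0$.

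For any other node, let $j$ be the smallest position in $\{1,\dots,\ell\}$ such that more than half of the strings $S\in X$ have the same substring $U=S[j+1,\ell]$. It exists because $j=\ell$ qualifies. The children are the following triples, omitting those whose set is empty:
\begin{align*}
&(B_a,\,j-1,\,c), && B_a=\{S\in X: S[j+1,\ell]=U,\ S[j]=a\}, && 1\le a\le\sigma;\\
&(A,\,\ell,\,c), && A=\{S\in X: S[j+1,\ell]\ne U\};\\
&(A_t,\,j,\,c-t), && A_t=\{S\in X: \Ham(S[j+1,\ell],U)=t\}, && 1\le t\le c.
\end{align*}
The sets $B_a$ and $A$ partition $X$, and the sets $A_t$ are disjoint subsets of $A$. We name each child after its set.

Every node stores $\ell$ and the list $X$, sorted by the lexicographic order of the \emph{whole} strings. A non-leaf node also stores $j$ and one string $C\in X$ with $C[j+1,\ell]=U$. For each child it stores a pointer and a table that tells, for $\rho=0,\dots,|X|$, how many of the first $\rho$ strings of $X$ belong to that child. One access to this table turns the rank of $P$ in $X$ into its rank in the child. We therefore know the rank of $P$ in every node that we visit.

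\paragraph{Queries.}
For a node $v=(X,\ell,c)$ and a \emph{budget} $0\le r\le c$, the procedure $\Search(v,r)$ reports all $S\in X$ with $\Ham(P[1,\ell],S[1,\ell])\le r$. We call it at the root with $r=k$.

If $r=0$ or $\ell=0$, which includes every call at a leaf, we must report the strings of $X$ that begin with $P[1,\ell]$. Together with $P$, these are consecutive in the sorted order of $X\cup\{P\}$. We start at the rank of $P$ and walk along the list in both directions, reporting $S$ as long as $\Prefix(S)\ge\ell$. At most two of these tests fail.

Otherwise we compute $e=\Count(C,j+1,\ell)$ and make the calls below, skipping those with a missing child or a negative budget.
\begin{enumerate}
\item Call $\Search(B_a,r-e)$ for $a=P[j]$, and $\Search(B_a,r-e-1)$ for every other letter $a$.
\item If $e>0$, call $\Search(A,r)$.
\item If $e=0$, call $\Search(A_t,r-t)$ for $t=1,\dots,r$.
\end{enumerate}
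No budget exceeds the credit of the corresponding child.

To check correctness, consider first the sets $B_a$. If $e\le k$, Step~1 subtracts exactly the number of mismatches between $P$ and a string of $B_a$ at positions $j,\dots,\ell$. If $e=k+1$, no such string is an answer and no call is made. Next consider $A$. Step~2 passes the same question to it. In Step~3 we have $P[j+1,\ell]=U$, so each string of $A_t$ has exactly $t$ mismatches with $P$ at positions $j+1,\dots,\ell$, and each string of $A$ outside $A_1,\dots,A_r$ has more than $r$. In both cases the recursive calls are made on disjoint sets. By induction, every answer is reported exactly once and nothing else is reported.

\paragraph{Analysis.}
We have $|A_t|\le|A|<|X|/2$. If $j>1$, then $|B_a|\le|X|/2$ by the minimality of $j$, and if $j=1$, then $B_a$ is a leaf. Thus a non-leaf child has at most half as many strings as its parent, and the height of the tree is at most $h$. Both space and time now follow from one count, which we carry out in Appendix~\ref{sec:appendix}.

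\begin{lemma}\label{lm:size}
Consider a rooted tree of height at most $h$ with labels in $\{0,\dots,k\}$, in which every node labelled $0$ is a leaf. Suppose that a node labelled $r$ has no child with a larger label, at most one child labelled $r$, and at most $\sigma$ children labelled $r'$ for each $r'<r$. Then the tree has at most $N$ nodes.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:tree}]
Fix $S\in\D$. The nodes whose sets contain $S$ form a subtree that includes the root. In this subtree, a node has at most one child with the same credit ($A$ or some $B_a$) and at most one other child (some $A_t$), whose credit is smaller. By Lemma~\ref{lm:size} with credits as labels, $S$ occurs in at most $N$ nodes. A node has at most $\sigma+k+1$ children and so takes $\Oh(k|X|)$ words. The total is $\Oh(kNd)$ words. (Since the subtree is binary, $S$ also occurs in at most $2^{h+1}\le4d$ nodes. Hence the structure has size polynomial in $md$, and pointers take $\Oh(w)$ bits.)

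Now label the calls made by a query with their budgets. If $e=0$, a call with budget $r$ makes at most one call with budget $r$, at most $\sigma$ with budget $r-1$, and at most one with each smaller budget. If $e>0$, it makes at most one call with budget $r$, at most one with budget $r-e$, and at most $\sigma-1$ with budget $r-e-1$. By Lemma~\ref{lm:size}, there are at most $N$ calls. Each of them either performs one $\Count$ and $\Oh(k)$ other steps, or spends $\Oh(1)$ steps and $\Prefix$ operations per reported string, plus $\Oh(1)$ more.
\end{proof}

\section{Counting mismatches in packed strings}\label{sec:count}

We now implement the two operations, with a parameter $b$ that trades time for space.

\begin{lemma}\label{lm:oracle}
For every integer $1\le b\le m$ there is a data structure of $\Oh(d\lceil m/b\rceil)$ words, in addition to the stored dictionary, that processes a query $P$ in $\Oh(m/w+k\log d)$ time with one of two outcomes. Either it certifies that $occ=0$, or it returns the rank of $P$ in $\D$ and from then on supports $\Prefix$ in $\Oh(1)$ time and $\Count$ in $\Oh(k(1+b/w))$ time.
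\end{lemma}

\paragraph{Preprocessing.}
Divide the positions $1,\dots,m$ into \emph{blocks} of length $b$, the last one possibly shorter. For each position $s$ that starts a block, sort the dictionary by the suffixes $S[s,m]$. Store the sorted list, the place of each string in it, and the values $\lcp_s$ of adjacent strings, the latter as in Lemma~\ref{lm:rmq}. This takes $\Oh(d)$ words per block. For distinct $S,S'\in\D$, the value $\lcp_s(S,S')$ is the minimum of the stored values between their places, so it is available in $\Oh(1)$ time.

\begin{lemma}\label{lm:locate}
Let $s$ start a block, and let $\lambda=\max_{S\in\D}\lcp_s(P,S)$. In $\Oh(\log d+\lambda/w)$ time we can find $\lambda$, a string $R\in\D$ that attains it, and the position of $P[s,m]$ in the sorted list for $s$.
\end{lemma}

\begin{proof}
We run a binary search. We maintain a string $R$ that maximises $\lcp_s(P,R)$ among the strings probed so far, and we let $\mu$ denote this maximum. The first probe is handled by a scan. For a later probe $S$, we look up $\lcp_s(R,S)$. If it is less than $\mu$, then it equals $\lcp_s(P,S)$. Otherwise $P$ and $S$ agree at positions $s,\dots,s+\mu-1$, so we find $\lcp_s(P,S)$ by scanning from $s+\mu$, and we replace $R$ by $S$. In either case, at most one further letter decides the order of $P[s,m]$ and $S[s,m]$.

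The search probes the neighbours of $P[s,m]$ in the list, and one of them attains $\lambda$. Hence $\mu=\lambda$ at the end. A scan that passes over $x$ positions increases $\mu$ by $x$, so the scans take $\Oh(\log d+\lambda/w)$ time in total.
\end{proof}

\paragraph{Queries.}
We cut $P$ into a few pieces, each of which is either short or a copy of the same positions of a dictionary string. After that, comparing $P$ with the dictionary reduces to comparing dictionary strings with each other.

\begin{proof}[Proof of Lemma~\ref{lm:oracle}]
Start with $s=1$ and repeat the following round until the pieces cover $P$. Apply Lemma~\ref{lm:locate} at $s$ to obtain $\lambda$ and $R$. The positions $s,\dots,s+\lambda-1$, if there are any, form a \emph{copied} piece with source $R$. If $s+\lambda\le m$, the positions from $s+\lambda$ to the end of its block form a \emph{short} piece, and $s$ moves to the start of the next block.

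Whenever a round creates a short piece, the maximality of $\lambda$ implies that every dictionary string has a mismatch with $P$ among the positions $s,\dots,s+\lambda$. These intervals are disjoint for different rounds. So if $k+1$ short pieces are created, we stop and declare $occ=0$. Otherwise we finish with at most $2k+1$ pieces. In both cases there are at most $k+1$ rounds and their values $\lambda$ sum to at most $m$, so the time is $\Oh(m/w+k\log d)$.

The first round gives the rank of $P$ in $\D$. With the $R$ and $\lambda$ of that round,
\[
\Prefix(S)=\min\{\lambda,\ \lcp_1(R,S)\},
\]
because $P$ and $R$ agree on the first $\lambda$ positions and no dictionary string agrees with $P$ for longer. This takes $\Oh(1)$ time to evaluate.

To implement $\Count$, we first show how to find the next mismatch between $P$ and $S$ within a piece, from any position of that piece, in $\Oh(1+b/w)$ time. We scan to the end of the current block or of the piece, whichever comes first. If this finds no mismatch and the piece continues, then it is a copied piece, with some source $R$, and we have reached the start $s$ of a block. The next mismatch is then at position $s+\lcp_s(R,S)$ if this position lies in the piece, and otherwise the rest of the piece has none.

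For $\Count(S,i,j)$, we find the piece containing $i$ in $\Oh(k)$ time. We then list mismatches from left to right until we pass $j$ or have found $k+1$ of them. Every step finds a mismatch or finishes a piece, so there are $\Oh(k)$ steps.
\end{proof}

\section{The entropy-bounded data structure}\label{sec:entropy}

It remains to choose the block length.

\begin{theorem}\label{th:main}
Let $\D$ consist of $d>2$ strings of length $m$ over a constant-size alphabet, and let $k\ge1$, $q=o(\log md)$, and $w=\Theta(\log md)$. Denote by $H_q$ the $q$-th empirical entropy of the concatenation of the strings of $\D$. There is a deterministic data structure of
\[
mdH_q+o(md)+\Oh(wd\log^k d)
\]
bits that answers a look-up with $k$ mismatches for a packed query in $\Oh(m/w+\log^k d+occ)$ time.
\end{theorem}

We use the following estimate, which is also proved in Appendix~\ref{sec:appendix}.

\begin{fact}\label{fct:estimate}
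If $\log d\ge4(\sigma+1)$, then $kN=\Oh(\log^k d)$, uniformly in $k$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The strings themselves take $mdH_q+o(md)$ bits by Lemma~\ref{lm:fv}.

If $\log d<4(\sigma+1)$, there are $\Oh(1)$ strings. We scan each of them until it ends or $k+1$ mismatches are found. This takes $\Oh(m/w+k)$ time, and $k=\Oh(\log^k d)$ because $\log d\ge\log3>1$.

Otherwise we build the structures of Lemmas~\ref{lm:tree} and~\ref{lm:oracle} with $b=\lceil m/(kN)\rceil$. There are at most $kN$ blocks, so both structures take $\Oh(kNd)$ words. Given $P$, we process it by Lemma~\ref{lm:oracle} and, unless this certifies that $occ=0$, search the majority tree. Since $kNb\le m+kN$ and $\log d\le N$, the total time is
\[
\Oh\bigl(m/w+k\log d+Nk(1+b/w)+occ\bigr)=\Oh(m/w+kN+occ).
\]
Fact~\ref{fct:estimate} gives the stated bounds on space and time.
\end{proof}

\appendix
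\section{Deferred proofs}\label{sec:appendix}

In both calculations we write $\gamma=\sigma+1$.

\begin{proof}[Proof of Lemma~\ref{lm:size}]
We show by induction on $g$ that such a tree of height at most $g$, with root label $r$, has at most $\gamma^r\binom{g+r}{r}$ nodes. As this expression increases with $r$, the lemma follows.

If $g=0$ or $r=0$, there is one node. Otherwise the number of nodes is at most
\[
\gamma^r\binom{g-1+r}{r}+1+\sigma\sum_{i=0}^{r-1}\gamma^i\binom{g-1+i}{i}.
\]
Every binomial coefficient in the sum is at most $\binom{g-1+r}{r-1}$, and $1+\sigma\sum_{i=0}^{r-1}\gamma^i=\gamma^r$. The total is therefore at most
\[
\gamma^r\binom{g-1+r}{r}+\gamma^r\binom{g-1+r}{r-1}=\gamma^r\binom{g+r}{r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Fact~\ref{fct:estimate}]
We have $k\le2^k$, $h\le2\log d$, and $\binom{h+k}{k}=\prod_{i=1}^k(1+h/i)$. Since $\log d\ge4\gamma$,
\[
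\frac{kN}{\log^k d}
\le\prod_{i=1}^k2\gamma\Bigl(\frac1{\log d}+\frac2i\Bigr)
\le\prod_{i=1}^k\Bigl(\frac12+\frac{4\gamma}{i}\Bigr).
\]
The factors with $i\ge8\gamma$ are at most $1$, and the others are at most $5\gamma$. The product is thus at most $(5\gamma)^{8\gamma}$, which depends only on $\sigma$.
\end{proof}

\end{document}
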